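\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}[lemma]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\norm}[1]{\|#1\|}

\newcounter{refnote}
\newcommand{\eref}[1]{\textsuperscript{(\textit{\ref{#1}})}}
\newcommand{\enote}[1]{\refstepcounter{refnote}\label{#1}(\textit{\therefnote})}

\begin{document}

\title{A short proof of the existence of maximizers\\ of convolution operators in $L_p$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kalachev and Sadov proved that convolution with a kernel from $L_q(\RR^d)$
attains its norm as an operator from $L_p$ to $L_s$ whenever
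$1<p,q,s<\infty$ and $1/p+1/q=1+1/s$.
We give a short self-contained proof.
A maximizing sequence is shifted so that a subsequence has a nonzero weak limit,
and one splitting of the space, into a ball and its complement,
shows that this limit is a maximizer.
The same argument works on every unimodular locally compact group.
\end{abstract}

\section{Introduction}
\label{sec:intro}

We write $L_p$ for the complex Lebesgue space $L_p(\RR^d)$,
$\norm{\cdot}_p$ for its norm, and $p'$ for the exponent conjugate to $p$.
A kernel $k\in L_q$ defines the operator
$$
 K_kf(x)=k*f(x)=\int k(x-y)f(y)\,dy,
$$
abbreviated to $K$ when the kernel is understood. Suppose that
\begin{equation}
\label{pqr}
 \frac1p+\frac1q+\frac1r=2,
\end{equation}
and put $s=r'$. By Young's inequality, $K$ maps $L_p$ to $L_s$ with
$\norm{K}\le\norm{k}_q$. All operator norms below refer to this pair of spaces.
A \emph{maximizer} of $K$ is a function $f$ such that $\norm{f}_p=1$ and
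$\norm{Kf}_s=\norm{K}$.

Our purpose is to give a simple proof of the following result of
G.~Kalachev and S.~Sadov \cite[Theorem~1]{KS}.

\begin{theorem}
\label{thm:main}
If the exponents $p,q,r\in(1,\infty)$ satisfy \eqref{pqr}, then for every
$k\in L_q$ the operator $K:L_p\to L_{r'}$ has a maximizer.
\end{theorem}

Earlier, M.~Pearson \cite{Pearson} had treated nonnegative, radially decreasing
kernels with some extra integrability.
The proof in \cite{KS} has three parts. Quantitative bounds for the
``$\delta$-diameters'' of near-maximizers are established first.
Centering lemmas then produce a tight maximizing sequence.
Finally, a nonlinear ``improving operator'' converts weak convergence into
local strong convergence.
Sadov \cite{Sadov} adapted the journal version of that proof, again by way of
$\delta$-diameters and tightness, to a wider class of kernels.
We know of no other proof in the literature.

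The closest general result is a lemma of E.~Lieb \cite[Lemma~2.7]{Lieb};
see also \cite[Proposition~2.1]{Sabin}. It states that, for a bounded operator
$K:L_p\to L_s$ with $p<s$, a nonzero function $f$ is a maximizer if there is
a maximizing sequence with $f_n\to f$ and $Kf_n\to Kf$ almost everywhere.
Its proof applies the Brezis--Lieb lemma \cite{BL} to both sequences.
The obstacle to using it here is the hypothesis that $f_n\to f$ a.e.,
which does not follow from boundedness in $L_p$.
Lieb secured it by rearrangement, a tool unavailable for a general kernel.%
\eref{com:weak}%
\footnote{Superscripts of this form point to the notes in Section~\ref{sec:comments}.}

We keep Lieb's overall scheme and avoid this obstacle by cutting the space
into a large ball and its complement, instead of cutting $f_n$ into $f$ and $f_n-f$.
On the ball the operator is compact, so oscillations of $f_n$ do no harm there.
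Outside the ball we need only an \emph{upper} bound for the mass of $f_n$, and
weak lower semicontinuity of the norm supplies it.
Thus the proof needs no tightness estimates, no improving operator,
no Brezis--Lieb lemma and no pointwise convergence of $f_n$.
It uses the inequalities of Young and H\"older, dominated convergence,
and the basic properties of weak convergence in $L_p$.

Section~\ref{sec:proof} contains the main argument, and Section~\ref{sec:lemmas}
the two short lemmas on which it rests. Together they form the complete proof.
Section~\ref{sec:supplement} lists what else the argument gives, including an
answer to a question from \cite{KS} about locally compact groups.
The sources of the individual steps are indicated in Section~\ref{sec:comments}.

\section{Preliminaries and the main argument}
\label{sec:proof}

By \eqref{pqr} we have $1/p-1/s=1-1/q>0$, so that
$$
 1<p<s<\infty.
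$$
If $K=0$, any function of norm one is a maximizer.
Otherwise we divide $k$ by $\norm{K}$, and so we assume from now on that $\norm{K}=1$.
A sequence $(f_n)$ is \emph{maximizing} if $\norm{f_n}_p=1$ and $\norm{Kf_n}_s\to1$.
Since $K$ commutes with shifts, the sequence $(f_n(\cdot+a_n))$ is then maximizing
too, for any $a_n\in\RR^d$.

Call a kernel \emph{elementary} if it is bounded and has compact support.
We use two facts about such kernels.

\smallskip
(A) For every $\eps>0$ there is an elementary $\ph$ with $\norm{K-K_\ph}\le\eps$.
Indeed, elementary kernels are dense in $L_q$, and $\norm{K-K_\ph}\le\norm{k-\ph}_q$.

\smallskip
(B) If $\ph$ is elementary, then $\norm{\ph*h}_p\le\norm{\ph}_1\norm{h}_p$ and,
by H\"older's inequality, $h\mapsto\ph*h(x)$ is a linear functional on $L_p$
of norm at most $\norm{\ph}_{p'}$ for each $x$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
1. By Lemma~\ref{lemma:shift} below, there is a maximizing sequence with a nonzero
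weak limit: $f_n\weakto f\ne0$ in $L_p$. Put $m=\norm{f}_p^p\in(0,1]$.

\smallskip
2. Let $P$ be multiplication by the indicator of the ball $\{|x|\le R\}$,
and let $Q=I-P$. Since $QK=QKP+QKQ$ and $\norm{QKQf_n}_s\le\norm{Qf_n}_p$, we have
\begin{align*}
 \norm{Kf_n}_s^s&=\norm{PKf_n}_s^s+\norm{QKf_n}_s^s\\
 &\le\norm{PKf_n}_s^s+\Bigl(\norm{QKPf_n}_s+\bigl(1-\norm{Pf_n}_p^p\bigr)^{1/p}\Bigr)^s.
\end{align*}

3. Let $n\to\infty$. Lemma~\ref{lemma:compact}, applied to $f_n-f$, gives
$PKf_n\to PKf$ and $KPf_n\to KPf$ in $L_s$.
Also $Pf_n\weakto Pf$, so $\liminf\norm{Pf_n}_p\ge\norm{Pf}_p$. Hence
$$
 1\le\norm{PKf}_s^s+\Bigl(\norm{QKPf}_s+\bigl(1-\norm{Pf}_p^p\bigr)^{1/p}\Bigr)^s.
$$

4. Let $R\to\infty$. Then $\norm{QKPf}_s\le\norm{QKf}_s+\norm{Qf}_p\to0$, and we obtain
\begin{equation}
\label{key}
 1\le\norm{Kf}_s^s+(1-m)^{s/p}\le m^{s/p}+(1-m)^{s/p}.
\end{equation}
As $s/p>1$, the right-hand side is less than $1$ when $0<m<1$. Therefore $m=1$.
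The first inequality in \eqref{key} now reads $\norm{Kf}_s\ge1$, so $f$ is a maximizer.%
\eref{com:scheme}
\end{proof}

\section{Lemmas on shifts and compactness}
\label{sec:lemmas}

\begin{lemma}
\label{lemma:shift}
For any maximizing sequence $(f_n)$ there are $a_n\in\RR^d$ such that
a subsequence of $(f_n(\cdot+a_n))$ converges weakly in $L_p$ to a nonzero function.
\end{lemma}

\begin{proof}
Take $\ph$ as in (A) with $\eps=1/4$ and put $u_n=\ph*f_n$.
For large $n$ we have $\norm{u_n}_s\ge1/2$, and so, by (B),
$$
 2^{-s}\le\int|u_n|^s\le\norm{u_n}_\infty^{s-p}\,\norm{u_n}_p^p
 \le\norm{u_n}_\infty^{s-p}\,\norm{\ph}_1^p.
$$
Since $s>p$, there are $c>0$ and points $a_n$ with $|u_n(a_n)|\ge c$ for all large $n$.
The functions $g_n=f_n(\cdot+a_n)$ have norm one and satisfy $|\ph*g_n(0)|\ge c$.
By reflexivity of $L_p$, a subsequence of $(g_n)$ has a weak limit $f$.
By (B), $|\ph*f(0)|\ge c$, hence $f\neq0$.\eref{com:shift}
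\end{proof}

\begin{lemma}
\label{lemma:compact}
Let $P$ be multiplication by the indicator of a compact set $E$.
If $h_n\weakto0$ in $L_p$, then $PKh_n\to0$ and $KPh_n\to0$ in $L_s$.
\end{lemma}

\begin{proof}
Put $C=\sup_n\norm{h_n}_p<\infty$. Given $\eps>0$, take $\ph$ as in (A).
By (B), the functions $PK_\ph h_n$ and $K_\ph Ph_n$ tend to zero at every point
and are bounded by $C\norm{\ph}_{p'}$.
They vanish outside the compact sets $E$ and $\supp\ph+E$, respectively.
By dominated convergence, they tend to zero in $L_s$.
Replacing $K_\ph$ by $K$ changes each of them by at most $C\eps$ in $L_s$,
and $\eps$ is arbitrary.\eref{com:compact}
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\section{Supplementary results}
\label{sec:supplement}

\subsection{Convergence of maximizing sequences}

The following fact is deduced in \cite[Subsection~5.5]{KS} from a stability
version of H\"older's inequality. Here it is immediate.

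\begin{propos}
Under the assumptions of Theorem~\ref{thm:main}, with $K\ne0$, every maximizing
sequence has a subsequence which, after suitable shifts, converges in $L_p$ norm
to a maximizer.
\end{propos}

\begin{proof}
Step~1 can start from any maximizing sequence. After shifting and passing to
a subsequence, we have $f_n\weakto f$ and, by Step~4, $\norm{f}_p=1=\norm{f_n}_p$.
In $L_p$ with $1<p<\infty$, weak convergence together with convergence of the norms
implies strong convergence \cite[Theorem~2.11]{LL}.
\end{proof}

\subsection{Kernels outside \texorpdfstring{$L_q$}{Lq}}

The assumption $k\in L_q$ served only to show that $K$ is bounded and satisfies (A).
So we have also proved the next statement, which is Theorem~1 of \cite{Sadov}.

\begin{propos}
Let $1<p<s<\infty$. A convolution operator $K:L_p\to L_s$ has a maximizer if it is
a limit, in operator norm, of convolutions with elementary kernels.
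\end{propos}

It is shown in \cite{Sadov} that this covers kernels from the Lorentz spaces
$L_{q,t}$ with $q\le t<\infty$.

\subsection{Convolution on unimodular groups}

Question~4 of \cite{KS} asks for an extension of Theorem~\ref{thm:main} to some
class of locally compact groups, such as a class of discrete finitely generated groups.
Our proof does not use the geometry of $\RR^d$, and it applies to all unimodular
groups, in particular to all discrete ones.

\begin{propos}
Let $G$ be a unimodular locally compact group with Haar measure $dy$,
let $p,q,r\in(1,\infty)$ satisfy \eqref{pqr}, and let $k\in L_q(G)$. Then the operator
$$
 Kf(x)=\int_G k(xy^{-1})f(y)\,dy
$$
from $L_p(G)$ to $L_{r'}(G)$ has a maximizer.
\end{propos}

\begin{proof}
Young's inequality $\norm{k*f}_s\le\norm{k}_q\norm{f}_p$ holds on unimodular groups
\cite[(20.18)]{HR}, and so do (A) and (B). The proof needs three changes of notation.
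In Lemma~\ref{lemma:shift}, put $g_n(x)=f_n(xa_n)$ and evaluate $\ph*g_n$ at the
identity; right shifts are isometries and commute with $K$ and $K_\ph$.
In Lemma~\ref{lemma:compact}, replace $\supp\ph+E$ by $(\supp\ph)E$.
In Steps~2--4, replace the balls by an increasing sequence of compact sets outside
whose union $f$ and $Kf$ vanish a.e. Such a sequence exists because compactly
supported functions are dense in $L_p(G)$ and $L_s(G)$.
\end{proof}

\section{Comments}
\label{sec:comments}

\noindent{\bf Section~\ref{sec:intro}}

\smallskip
\enote{com:weak}
It is known that weak convergence of $f_n$ can replace a.e.\ convergence in Lieb's
lemma when $p=2$; see Fanelli, Vega and Visciglia \cite{FVV}.
Pellegrino and Teixeira \cite{PT} proved that an operator between reflexive
$\ell_p$ spaces attains its norm if it has a maximizing sequence that is not weakly null.
Steps~2--4 prove the corresponding statement for operators from $L_p$ to $L_s$, $p<s$,
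that satisfy the conclusion of Lemma~\ref{lemma:compact}.

\medskip
\noindent{\bf Section~\ref{sec:proof}}

\smallskip
\enote{com:scheme}
The plan of finding a nonzero weak limit and then excluding $0<m<1$ by the inequality
$m^{s/p}+(1-m)^{s/p}<1$ is that of \cite[Lemma~2.7]{Lieb}.
The same inequality is the strict subadditivity condition of P.-L.~Lions \cite{Lions},
and it is used in \cite[Section~3]{KS}.
Measuring the escaping mass by letting first $n$ and then $R$ tend to infinity is
also a familiar device; see, for example, \cite{Chabrowski}.
The contribution of the present note is the observation that, for convolutions,
this device yields \eqref{key} from weak convergence alone.

\medskip
\noindent{\bf Section~\ref{sec:lemmas}}

\smallskip
\enote{com:shift}
Interpolating between $L_p$ and $L_\infty$ to find a point where a function is not
small is a standard way to obtain a nonzero limit.
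Compare \cite[Lemma~2.4]{Lieb} and the exposition in \cite[Subsection~3.1]{Sabin}.

\smallskip
\enote{com:compact}
Lemma~\ref{lemma:compact} is not new. Its assertion about $PK$ is proved in the same way
in \cite[Subsection~4.3]{KS}, where it is traced to Busby and Smith \cite{BS}.
We have included the proof so that nothing from \cite{KS} has to be assumed.

\end{document}
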